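\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}

\title{A short proof of the characterization of Anosov rational forms\\ in nilpotent Lie algebras associated to graphs}
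\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a nilmanifold carries an Anosov diffeomorphism is decided by its rational Lie algebra. Der\'e and Witdouck answered this question for all rational forms of the $c$-step nilpotent Lie algebras associated to graphs, in terms of a Galois action on the coherent components of the graph.

We give a short, self-contained proof of their theorem in full generality. The main step is to lift the Galois action from the coherent components to the vertices. An Anosov automorphism, when one exists, then comes from a single application of Dirichlet's unit theorem, and the numerical criterion follows by counting vertices. The argument needs no Lyndon basis, no conjugacy of maximal tori and no description of the full automorphism group.
\end{abstract}

\section{Introduction}

A diffeomorphism of a closed manifold is called \emph{Anosov} when the tangent bundle is the direct sum of two continuous invariant subbundles, one uniformly contracted and the other uniformly expanded. Any matrix in $\GL_n(\Z)$ without eigenvalues on the unit circle gives such a map on the $n$-torus. Smale \cite{Smale} asked which other manifolds occur, and described an example on a nilmanifold, that is, on the quotient of a simply connected nilpotent Lie group by a lattice.

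For nilmanifolds the question is algebraic. Mal'cev \cite{Malcev} attaches to the lattice a rational nilpotent Lie algebra. By \cite{Manning,Dekimpe}, an Anosov diffeomorphism exists exactly when this Lie algebra has an automorphism that is \emph{hyperbolic} (no eigenvalue has modulus $1$) and \emph{integer-like} (the characteristic polynomial lies in $\Z[X]$ and has constant term $\pm1$). Both the automorphism and the Lie algebra are then called \emph{Anosov}.

Free nilpotent Lie algebras were treated by Dani \cite{Dani}, and the standard rational form of the $2$-step nilpotent Lie algebra of a graph by Dani and Mainkar \cite{DaniMainkar}. Lauret and Will \cite{LauretWill} classified Anosov Lie algebras up to dimension $8$, and Der\'e \cite{Dere} corrected their list while developing a construction based on Galois theory. Der\'e and Witdouck then found all rational forms of the Lie algebras associated to graphs, in every nilpotency class \cite{DWforms}, and determined the Anosov ones \cite{DW}. The same forms have recently been used in the study of conjugator length \cite{DereVandermeersch}. This paper gives a new proof of the main theorem of \cite{DW}.

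Let $\G=(S,E)$ be a finite simple graph and let $c\geq2$. Call two vertices equivalent if interchanging them, and nothing else, is an automorphism of $\G$. The classes are the \emph{coherent components}. They form the vertex set $\Lambda$ of a quotient graph $\overline{\G}$. A finite Galois extension $L/\Q$ inside $\C$ and an injective morphism $\rho:\Gal(L/\Q)\to\Aut(\overline{\G})$ determine a rational form $\n^\Q_{\rho,c}$ of the $c$-step nilpotent Lie algebra $\n^\C_{\G,c}$ of the graph, and by \cite{DWforms} every rational form arises in this way. The definitions are recalled in Section \ref{sec:prelim}.

Write $\tau$ for complex conjugation, and define $z_\rho:\Lambda\to\{\frac12,1\}$ by
\[
z_\rho(\lambda)=\begin{cases}1&\text{if $\rho_\tau$ has a fixed point in the $\rho$-orbit of $\lambda$,}\\ \frac12&\text{otherwise.}\end{cases}
\]
A set of vertices is \emph{connected} if it induces a connected subgraph of $\G$. A subset of $\Lambda$ is \emph{connected} if the union of its members is.

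\begin{theoremintro}[Der\'e--Witdouck \cite{DW}]\label{thm:main}
The Lie algebra $\n^\Q_{\rho,c}$ is Anosov if and only if the inequality
\begin{equation}\label{eq:main}
c<\sum_{\lambda\in A\cup\rho_\tau(A)}z_\rho(\lambda)\,|\lambda|
\end{equation}
holds for every non-empty connected $A\subset\Lambda$ whose union with $\rho_\tau(A)$ is $\rho$-invariant.
\end{theoremintro}

The proof in \cite{DW} is the only earlier one that we know. We keep its general plan: eigenvalues are indexed by weights with connected support, and suitable units are found by avoiding finitely many hyperplanes in Dirichlet's theorem, an idea that \cite{DW} takes from \cite{DekimpeDere}. The simplifications are as follows.
\begin{itemize}
\item We use the roots of explicit polynomials to lift the Galois action from $\Lambda$ to $S$, in such a way that it permutes a set of generators of the Lie algebra. The Anosov automorphism is diagonal on these generators. This replaces the Galois extensions built for each orbit in \cite{DW}, the descent through companion matrices, and the two successive generic choices. The use of an eigenbasis permuted by the Galois group is in the spirit of \cite{LauretWill,Dere}.
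\item The weights that occur are found by evaluating one bracket in a Poisson algebra. This replaces the theory of Lyndon elements \cite{Wade}.
\item Necessity is read off from the diagonal blocks of a block triangular matrix. We need neither the Jordan decomposition, nor the conjugacy of maximal tori, nor the description of the full automorphism group in \cite{DereMainkar,DWforms}.
\item The combinatorics takes place on vertices rather than on coherent components. The induction in \cite[Lemma 4.2]{DW} becomes a maximality argument, and its exceptional case disappears.
\end{itemize}
From \cite{DW,DWforms} we use only definitions. The outside results in the proof are Dirichlet's unit theorem, Eisenstein's criterion, Galois descent for vector spaces, and the basic correspondence between linear algebraic groups and their Lie algebras.

Section \ref{sec:reduction} shows that the only obstruction to being Anosov is a short \emph{balanced} weight with connected support. Section \ref{sec:proof} deduces Theorem \ref{thm:main}, and Section \ref{sec:examples} illustrates the obstruction on two families of graphs.

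\section{Preliminaries}\label{sec:prelim}

\subsection{Number fields and equivariant units}

Let $\Qbar\subset\C$ be the field of algebraic numbers and put $\Gamma=\Gal(\Qbar/\Q)$. Suppose that $\Gamma$ acts on a finite set $X$ with open stabilizers. An \emph{equivariant unit} on $X$ is a map $u:X\to\Qbar$ whose values are algebraic units and which satisfies $u(\sigma\alpha)=\sigma(u(\alpha))$ for all $\sigma\in\Gamma$ and $\alpha\in X$. We give $\R^X$ its standard inner product and set
\[
W_X=\Bigl\{x\in\R^X\ \Big|\ x\circ\tau=x,\ \text{ and }\sum_{\alpha\in O}x(\alpha)=0\text{ for every orbit }O\Bigr\}.
\]
We call $e\in\R^X$ \emph{balanced} if $e+e\circ\tau$ is constant on every orbit.

\begin{lemma}\label{lem:dirichlet}
\begin{enumerate}[label=(\roman*)]
\item The vectors $\log|u|$, with $u$ an equivariant unit on $X$, form a cocompact lattice in $W_X$.
\item A vector $e\in\R^X$ is orthogonal to $W_X$ if and only if it is balanced.
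\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orbits can be treated separately, so let $X=\Gamma\alpha$ and let $K$ be the fixed field of the stabilizer of $\alpha$. Then $\sigma\alpha\mapsto\sigma|_K$ identifies $X$ with the set of embeddings $K\to\C$, and $u\mapsto u(\alpha)$ identifies the equivariant units with the units of $K$. With these identifications, (i) is the statement of Dirichlet's unit theorem \cite[Chapter I, Theorem 7.3]{Neukirch}.

(ii) The orthogonal projection of $e$ onto $W_X$ is obtained by subtracting from $\frac12(e+e\circ\tau)$ its mean on each orbit.
\end{proof}

We also need one standard use of Eisenstein's criterion.

\begin{lemma}\label{lem:polynomial}
For every number field $L$ and every $m\geq1$ there is a polynomial $P_m\in\Z[X]$ of degree $m$ that is irreducible over $L$ and has $m$ distinct real roots.
\end{lemma}

\begin{proof}
Take a prime $p$ that is unramified in $L$ and put $P_m=p+\prod_{k=1}^m(X-2kp^2)$. This polynomial is Eisenstein at any prime of $L$ above $p$. At the points $p^2,3p^2,\ldots,(2m+1)p^2$ the product alternates in sign and has modulus at least $p^2$, so $P_m$ changes sign $m$ times.
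\end{proof}

\subsection{Lie algebras associated to graphs}

For a field $K\subset\C$, let $\n^K_{\G,c}$ be the free $c$-step nilpotent Lie algebra over $K$ on the set $S$, modulo the relations $[\alpha,\beta]=0$ for $\{\alpha,\beta\}\notin E$. From now on we write $\n=\n^{\Qbar}_{\G,c}$. Let $V$ and $V_\lambda$ be the spans of $S$ and of $\lambda\in\Lambda$. Identifying $V$ with $\n/[\n,\n]$, we write $\bar f\in\GL(V)$ for the map induced by $f\in\Aut(\n)$.

The next lemma is due to Dani and Mainkar \cite{DaniMainkar}; see also \cite[Section 3]{DereMainkar}. We include the argument, which uses only the facts on algebraic groups in characteristic zero found in \cite[Sections 7.3 and 13]{Humphreys}.

\begin{lemma}\label{lem:aut}
\begin{enumerate}[label=(\roman*)]
\item Every element of $\prod_{\lambda\in\Lambda}\GL(V_\lambda)$ extends to an automorphism of $\n$.
\item If $f\in\Aut(\n)$, then some positive power of $\bar f$ is block upper triangular with respect to $V=\bigoplus_{\lambda}V_\lambda$, for a suitable ordering of $\Lambda$.
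\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subset\bigwedge^2V$ be spanned by the $\alpha\wedge\beta$ with $\{\alpha,\beta\}\notin E$, and let $G\leq\GL(V)$ be the stabilizer of $R$. Elements of $G$ respect the defining relations, so they extend to $\n$. Since $c\geq2$, the space $R$ is the kernel of the bracket $\bigwedge^2V\to\n/[\n,[\n,\n]]$, so $\bar f\in G$ for all $f\in\Aut(\n)$.

As $G$ contains the diagonal torus, its Lie algebra $\g$ is spanned by elementary matrices $E_{\alpha\beta}$, where $E_{\alpha\beta}$ sends $\beta$ to $\alpha$ and the other vertices to $0$. Write $\alpha\prec\beta$ if $E_{\alpha\beta}\in\g$. This relation is reflexive, and it is transitive because $[E_{\alpha\beta},E_{\beta\gamma}]=E_{\alpha\gamma}$ for $\alpha\neq\gamma$. Thus $\g$ is an associative algebra with identity. Its group of invertible elements is connected and has Lie algebra $\g$, so it is the identity component $G^0$.

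On $\bigwedge^2V$, the matrix $E_{\alpha\beta}$ acts by $\beta\wedge\gamma\mapsto\alpha\wedge\gamma$ for $\gamma\neq\beta$, and kills the other basis vectors. Hence $\alpha\prec\beta$ if and only if every neighbour $\gamma\ne\beta$ of $\alpha$ is a neighbour of $\beta$. So $\alpha\prec\beta\prec\alpha$ says precisely that $\alpha$ and $\beta$ lie in the same coherent component. It follows that $G^0$ contains $\prod_\lambda\GL(V_\lambda)$ and is block upper triangular for any ordering of $\Lambda$ that refines $\prec$. Finally, $G^0$ has finite index in $G$.
\end{proof}

\subsection{The rational forms of $\n^\C_{\G,c}$}\label{sec:forms}

In the quotient graph $\overline{\G}$, two coherent components, possibly equal, are joined if $\G$ has an edge between them. All possible edges between them are then present. Automorphisms of $\overline{\G}$ are required to preserve edges, loops and the sizes $|\lambda|$.

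Fix $L$ and $\rho$, and let $\Gamma$ act on $\Lambda$ by $\sigma\lambda=\rho_{\sigma|_L}(\lambda)$. Number the vertices of each $\lambda$ as $v_{\lambda,1},\ldots,v_{\lambda,|\lambda|}$. For $\sigma\in\Gamma$ the map $v_{\lambda,j}\mapsto v_{\sigma\lambda,j}$ is an automorphism of $\G$. So there is a unique $\sigma$-semilinear map $T_\sigma:\n\to\n$ that preserves brackets and satisfies
\[
T_\sigma(v_{\lambda,j})=v_{\sigma\lambda,j}.
\]
These maps form an action of $\Gamma$, and the rational form of \cite{DWforms,DW} is
\[
\n^\Q_{\rho,c}=\{v\in\n\mid T_\sigma(v)=v\text{ for all }\sigma\in\Gamma\}\subset\n^L_{\G,c}.
\]
By Galois descent, a $\Q$-basis of $\n^\Q_{\rho,c}$ is a $\Qbar$-basis of $\n$. The automorphisms of $\n^\Q_{\rho,c}$ are therefore the restrictions of those automorphisms of $\n$ that commute with every $T_\sigma$. Such an automorphism has a rational characteristic polynomial, so it is integer-like exactly when its eigenvalues are algebraic units.

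\section{Reduction to balanced weights}\label{sec:reduction}

We first express hyperbolicity by finitely many linear conditions. We then introduce the Galois action on the vertices and compare these conditions with the space $W_S$.

\subsection{The eigenvalues of triangular automorphisms}

A \emph{weight} is a map $e:S\to\Z^{\geq0}$, and its \emph{length} is $|e|=\sum_\alpha e(\alpha)$. We identify a vertex with its indicator function. The relations of $\n$ are homogeneous, so $\n=\bigoplus_{0<|e|\leq c}\n_e$, where $\n_e$ is spanned by the brackets
\begin{equation}\label{eq:bracket}
[\alpha_k,[\ldots,[\alpha_2,\alpha_1]\ldots]]\qquad\text{with }\alpha_1+\cdots+\alpha_k=e.
\end{equation}
Put
\[
\cE=\{e\mid 0<|e|\leq c\text{ and $\supp(e)$ is connected}\}.
\]

The following statement is obtained in \cite[Section 3.1]{DW} from Lyndon elements. We use instead the log-canonical Poisson bracket on monomials, in analogy with Feigin's homomorphisms to quantum polynomial rings \cite{Berenstein}.

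\begin{lemma}\label{lem:weights}
We have $\n_e\neq0$ if and only if $e\in\cE$ and $e$ is not of the form $k\alpha$ with $k\geq2$.
\end{lemma}

\begin{proof}
Call a sequence of vertices $\alpha_1,\ldots,\alpha_k$ with $1\leq k\leq c$ \emph{linked} if each term after the first is adjacent to an earlier one. The weights of linked sequences are exactly those in the statement. Indeed, given such a weight, list its support in order of distance from one vertex in the induced subgraph, and then list the repetitions. If a sequence is not linked, some $\alpha_j$ with $j\ge2$ commutes with all earlier terms, and \eqref{eq:bracket} vanishes. It remains to show that \eqref{eq:bracket} is non-zero for a linked sequence.

Choose an alternating bi-additive map $\omega:\Z^S\times\Z^S\to\Qbar$ such that $\omega(\alpha,\beta)=0$ on non-edges, while its values on the edges, each taken with one orientation, are linearly independent over $\Q$. Consider the vector space with a basis $y_a$ indexed by the weights $0<|a|\leq c$, and define
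\[
[y_a,y_b]=\omega(a,b)\,y_{a+b},
\]
where $y_{a+b}=0$ if $|a+b|>c$. The cyclic sum of $\omega(a,b)\,\omega(a+b,d)$ is zero, so this is a Lie algebra. It is nilpotent of class at most $c$, and $y_\alpha$ commutes with $y_\beta$ on non-edges. Hence $\alpha\mapsto y_\alpha$ defines a morphism on $\n$. It sends \eqref{eq:bracket} to
\[
\prod_{j=2}^k\omega(\alpha_j,\alpha_1+\cdots+\alpha_{j-1})\cdot y_e.
\]
For a linked sequence every factor is non-zero, by the linear independence.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
Let $f\in\Aut(\n)$ be such that $\bar f$ is triangular for some ordering of $S$, with diagonal entries $u(\alpha)$. Then the eigenvalues of $f$ are the products $u^e=\prod_\alpha u(\alpha)^{e(\alpha)}$ with $\n_e\neq0$. In particular, $f$ is hyperbolic if and only if $\langle e,\log|u|\rangle\neq0$ for all $e\in\cE$.
\end{prop}

\begin{proof}
Let $n=|S|$. Choose a bijection $h:S\to\{n+1,\ldots,2n\}$ such that $\bar f(\alpha)-u(\alpha)\alpha$ involves only vertices with a larger value of $h$, and extend $h$ additively to weights. Since $h(e)>2n$ whenever $|e|\geq2$, the relation
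\[
f(v)-u^ev\in\bigoplus_{h(e')>h(e)}\n_{e'}\qquad(v\in\n_e)
\]
holds when $e$ is a vertex. By taking brackets it holds for all $e$, which gives the eigenvalues. The last claim follows from Lemma \ref{lem:weights}, because the weights $k\alpha$ and $\alpha$ impose the same condition.
\end{proof}

\subsection{A Galois action on the vertices}

For each $m$, fix a polynomial $P_m$ as in Lemma \ref{lem:polynomial} for our field $L$. Label the vertex $v_{\lambda,j}$ by the pair $(\lambda,t)$, where $t$ is the $j$-th smallest root of $P_{|\lambda|}$. Let $\Gamma$ act on $S$ by
\[
\sigma(\lambda,t)=(\sigma\lambda,\sigma(t)),\qquad\text{and put}\qquad w_{(\lambda,t)}=\sum_{j=1}^{|\lambda|}t^{j-1}v_{\lambda,j}\in V_\lambda .
\]
The stabilizers are open, and the action has three properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:orbits} \emph{The orbit of a vertex in $\lambda$ is the union of the coherent components in the $\rho$-orbit of $\lambda$.} Indeed, $\Gal(\Qbar/L)$ fixes $\lambda$ and is transitive on the roots of $P_{|\lambda|}$.
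\item\label{it:tau} \emph{Complex conjugation acts as the graph automorphism $v_{\lambda,j}\mapsto v_{\tau\lambda,j}$.} This holds because the roots are real.
\item\label{it:basis} \emph{The $w_\alpha$ with $\alpha\in\lambda$ form a basis of $V_\lambda$, and $T_\sigma(w_\alpha)=w_{\sigma\alpha}$.} The first claim is the Vandermonde determinant, and the second is immediate from the definitions.
\end{enumerate}
From now on, orbits in $S$, the space $W_S$ and balanced weights all refer to this action.

\begin{theorem}\label{thm:balanced}
The Lie algebra $\n^\Q_{\rho,c}$ is Anosov if and only if no weight in $\cE$ is balanced.
\end{theorem}

\begin{proof}
Suppose that no weight in $\cE$ is balanced. By Lemma \ref{lem:dirichlet}(ii), $\prod_{e\in\cE}\langle e,\cdot\rangle$ is a non-zero polynomial on $W_S$, so it does not vanish identically on a cocompact lattice. Lemma \ref{lem:dirichlet}(i) thus gives an equivariant unit $u$ on $S$ with $\langle e,\log|u|\rangle\neq0$ for all $e\in\cE$. By \ref{it:basis} and Lemma \ref{lem:aut}(i), there is an automorphism $f$ of $\n$ with
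\[
f(w_\alpha)=u(\alpha)\,w_\alpha\qquad(\alpha\in S),
\]
and it is conjugate in $\Aut(\n)$ to the automorphism $\alpha\mapsto u(\alpha)\alpha$. By Proposition \ref{prop:hyperbolic}, $f$ is hyperbolic and its eigenvalues are algebraic units. Moreover
\[
T_\sigma f(w_\alpha)=\sigma(u(\alpha))\,w_{\sigma\alpha}=u(\sigma\alpha)\,w_{\sigma\alpha}=fT_\sigma(w_\alpha).
\]
The $w_\alpha$ generate $\n$, so $f$ commutes with every $T_\sigma$. It therefore restricts to an Anosov automorphism of $\n^\Q_{\rho,c}$.

Conversely, let $f$ be an Anosov automorphism of $\n^\Q_{\rho,c}$, extended to $\n$. After replacing $f$ by a power, Lemma \ref{lem:aut}(ii) lets us assume that $\bar f$ is block upper triangular. Let $F_\lambda$ be the matrix of its diagonal block at $\lambda$, in the basis $v_{\lambda,1},\ldots,v_{\lambda,|\lambda|}$. As $f$ commutes with $T_\sigma$, we have
\begin{equation}\label{eq:blocks}
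F_{\sigma\lambda}=\sigma(F_\lambda)\qquad(\sigma\in\Gamma,\ \lambda\in\Lambda),
\end{equation}
where $\sigma$ is applied to the entries. Let $u(v_{\lambda,1}),\ldots,u(v_{\lambda,|\lambda|})$ be the eigenvalues of $F_\lambda$ in order of non-decreasing modulus, and put $x=\log|u|$.

By \eqref{eq:blocks} for $\sigma=\tau$, together with \ref{it:tau}, we have $x\circ\tau=x$. By \ref{it:orbits}, the product of $u$ over an orbit in $S$ is the product of the $\det F_\lambda$ over a $\rho$-orbit. This number is an algebraic unit, and it is rational by \eqref{eq:blocks}, so it equals $\pm1$. Hence $x\in W_S$.

Using Lemma \ref{lem:aut}(i), conjugate $f$ so that each $F_\lambda$ becomes upper triangular with diagonal $u|_\lambda$. Proposition \ref{prop:hyperbolic} then gives $\langle e,x\rangle\neq0$ for all $e\in\cE$. By Lemma \ref{lem:dirichlet}(ii), no $e\in\cE$ is balanced.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

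It remains to relate balanced weights to the inequality \eqref{eq:main}. We need one lemma, proved by the usual argument for lifting a tree from a quotient graph \cite[Section I.3.1]{Serre}.

\begin{lemma}\label{lem:transversal}
Let $C\subset S$ be non-empty and connected. Then $U=C\cup\tau C$ has a connected subset $B$ that contains exactly one vertex of $\{\alpha,\tau\alpha\}$ for each $\alpha\in U$.
\end{lemma}

\begin{proof}
Among the non-empty connected subsets of $U$ that contain at most one vertex of each $\{\alpha,\tau\alpha\}$, let $B$ be maximal. The set $B'=B\cup\tau B$ is $\tau$-invariant, so it meets $C$. Suppose that $B'\neq U$. Then $B'$ does not contain $C$, and since $C$ is connected there is an edge from some $\alpha\in B'$ to some $\beta\in U\setminus B'$. Applying $\tau$ to this edge if necessary, we may assume that $\alpha\in B$. Now $B\cup\{\beta\}$ contradicts maximality.
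\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $z(\alpha)=z_\rho(\lambda)$ for $\alpha\in\lambda$. By \ref{it:orbits} and \ref{it:tau}, $z$ equals $1$ on the orbits in $S$ that contain a fixed point of $\tau$, and $\frac12$ on the others. For $A\subset\Lambda$, let $C_A$ be the union of its members and put $U_A=C_A\cup\tau C_A$. Then $A\cup\rho_\tau(A)$ is $\rho$-invariant exactly when $U_A$ is a union of orbits, and the right-hand side of \eqref{eq:main} is $\sum_{\alpha\in U_A}z(\alpha)$. By Theorem \ref{thm:balanced}, we must show that some $A$ as in the statement violates \eqref{eq:main} if and only if $\cE$ contains a balanced weight.

Suppose that $A$ is such a set. Apply Lemma \ref{lem:transversal} to $C_A$ to get $B\subset U_A$, and define
\[
e(\alpha)=z(\alpha)\cdot|\{\alpha,\tau\alpha\}|\quad\text{for }\alpha\in B,\qquad e(\alpha)=0\quad\text{for }\alpha\notin B.
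\]
The values are integers, because $z(\alpha)=1$ when $\tau\alpha=\alpha$. The function $e+e\circ\tau$ equals $2z$ on $U_A$ and vanishes elsewhere. So $e$ is balanced, its support $B$ is connected, and $|e|=\sum_{\alpha\in U_A}z(\alpha)\leq c$. Thus $e\in\cE$.

Conversely, let $e\in\cE$ be balanced. Put $D=\supp(e)$, and let $A$ consist of the coherent components that meet $D$. The support $D\cup\tau D$ of $e+e\circ\tau$ is a union of orbits, hence of coherent components, so it equals $U_A$. On each orbit in $U_A$ the function $e+e\circ\tau$ is a positive integer constant, and this constant is even if the orbit contains a fixed point of $\tau$. Therefore $e+e\circ\tau\geq2z$ on $U_A$, and
\[
\sum_{\alpha\in U_A}z(\alpha)\leq\frac12\sum_{\alpha\in S}\bigl(e(\alpha)+e(\tau\alpha)\bigr)=|e|\leq c.
\]

Finally we check that $A$ is connected. Let $\alpha'\in C_A\setminus D$, and choose $\alpha\in D$ in the same coherent component. If $D=\{\alpha\}$, then $U_A=\{\alpha,\tau\alpha\}$ and so $\alpha'=\tau\alpha$. This is impossible, since by \ref{it:tau} a coherent component preserved by $\tau$ is fixed pointwise. Hence $\alpha$ has a neighbour in the connected set $D$, and this vertex is also a neighbour of $\alpha'$. So every vertex of $C_A$ lies in $D$ or is adjacent to $D$, and $C_A$ is connected.
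\end{proof}

\section{Examples}\label{sec:examples}

Theorem \ref{thm:balanced} can also be applied directly. We show this on two families from \cite[Section 5]{DW}. In both, there are two coherent components $\{\alpha_1,\ldots,\alpha_n\}$ and $\{\beta_1,\ldots,\beta_n\}$ with $n\geq2$, the field $L$ is quadratic, and $\rho$ interchanges the components. Thus $S$ is a single orbit. If $L$ is real, the balanced weights are the constant ones. If $L$ is imaginary, $e$ is balanced exactly when $e(\alpha_j)+e(\beta_j)$ does not depend on $j$, so a non-zero balanced weight has length at least $n$.

\begin{example}[Two disjoint complete graphs]
For real $L$, no non-zero balanced weight has connected support, so the form is Anosov for every $c$. The case $n=c=2$ gives Smale's example. For imaginary $L$, the weight $\alpha_1+\cdots+\alpha_n$ is balanced and has connected support, so the form is Anosov if and only if $c<n$.
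\end{example}

\begin{example}[The complete bipartite graph]
For real $L$, the form is Anosov if and only if $c<2n$. For imaginary $L$, the weight $\alpha_1+\cdots+\alpha_{n-1}+\beta_n$ is balanced and has connected support, so the form is Anosov if and only if $c<n$. The support of this weight is not a union of coherent components. This is the situation that requires a separate argument in \cite{DW}, whereas Lemma \ref{lem:transversal} covers it along with all the others.
\end{example}

\begin{thebibliography}{99}

\bibitem{Berenstein} A.~Berenstein, \emph{Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{Dani} S.~G.~Dani, \emph{Nilmanifolds with Anosov automorphism}, J. London Math. Soc. (2) 18 (1978), 553--559.

\bibitem{DaniMainkar} S.~G.~Dani and M.~G.~Mainkar, \emph{Anosov automorphisms on compact nilmanifolds associated with graphs}, Trans. Amer. Math. Soc. 357 (2005), 2235--2251.

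\bibitem{Dekimpe} K.~Dekimpe, \emph{Hyperbolic automorphisms and Anosov diffeomorphisms on nilmanifolds}, Trans. Amer. Math. Soc. 353 (2001), 2859--2877.

\bibitem{DekimpeDere} K.~Dekimpe and J.~Der\'e, \emph{Existence of Anosov diffeomorphisms on infra-nilmanifolds modeled on free nilpotent Lie groups}, Topol. Methods Nonlinear Anal. 46 (2015), 165--189.

\bibitem{Dere} J.~Der\'e, \emph{A new method for constructing Anosov Lie algebras}, Trans. Amer. Math. Soc. 368 (2016), 1497--1516.

\bibitem{DereMainkar} J.~Der\'e and M.~Mainkar, \emph{Anosov diffeomorphisms on infra-nilmanifolds associated to graphs}, arXiv:2008.09717.

\bibitem{DereVandermeersch} J.~Der\'e and K.~Vandermeersch, \emph{Conjugator length in nilpotent groups}, arXiv:2609.14190.

\bibitem{DWforms} J.~Der\'e and T.~Witdouck, \emph{Classification of $K$-forms in nilpotent Lie algebras associated to graphs}, arXiv:2201.13385.

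\bibitem{DW} J.~Der\'e and T.~Witdouck, \emph{A characterization of Anosov rational forms in nilpotent Lie algebras associated to graphs}, arXiv:2305.07409.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{LauretWill} J.~Lauret and C.~E.~Will, \emph{Nilmanifolds of dimension $\leq8$ admitting Anosov diffeomorphisms}, Trans. Amer. Math. Soc. 361 (2009), 2377--2395.

\bibitem{Malcev} A.~I.~Mal'cev, \emph{On a class of homogeneous spaces}, Amer. Math. Soc. Translation 39 (1951).

\bibitem{Manning} A.~Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.

\bibitem{Neukirch} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Smale} S.~Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.

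\bibitem{Wade} R.~D.~Wade, \emph{The lower central series of a right-angled Artin group}, Enseign. Math. 61 (2015), 343--371.

\end{thebibliography}

\end{document}
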